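\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Vup}{V_{\mathrm{up}}}
\newcommand{\Vmid}{V_{\mathrm{mid}}}
\newcommand{\Vlow}{V_{\mathrm{low}}}

\title{Contest Design with a Linear Threshold Objective: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit contests in which the designer values a player's marginal output only between a lower and an upper threshold. Elkind, Ghosh and Goldberg showed that, for regular distributions, the optimal all-pay contest is described by a reserve and a saturation level. We prove this by a single chain of inequalities, which bounds the objective by the total output of a window of abilities and is tight for the proposed contest. One of the equations they state for the two levels is incorrect; we give a counterexample and prove the corrected statement under the original hypotheses. The same window bound gives a short proof of their theorem on rank-order contests, and lowers the number of prize levels needed from three to two.
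\end{abstract}

\section{Introduction}
In a contest, players pay for their outputs whether or not they win, and prizes are handed out according to those outputs. Each player has a private ability, which determines how cheaply she can produce. The designer knows only the distribution of abilities, and chooses the prize rule so that the resulting Bayes--Nash equilibrium serves her objective.

\subsection{Designer's Objective}
We work with the \emph{linear threshold} objective of Elkind, Ghosh and Goldberg~\cite{EGG}. Given thresholds $B_L<B_H$, an output $b$ is worth $(\min(B_H,b)-B_L)^+$ to the designer, where $x^+=\max(x,0)$. This function is neither convex nor concave, so the standard analysis of total output does not apply to it directly.

However, equilibrium output increases with ability. The players whose marginal output matters therefore form an interval of abilities, which we call a \emph{window}. Placing the window's upper end incorrectly can only overestimate the objective, and placing its lower end incorrectly can only underestimate it (Lemma~\ref{lem:window}). For a fixed window the objective is linear. All our proofs start from this observation.

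\subsection{Other Modeling Choices}
We keep all the variants considered in~\cite{EGG}. Prizes may depend only on ranks (\emph{rank-order allocation}) or on the outputs themselves (\emph{general all-pay contests}). Either each prize is at most $1$ (\emph{unit-range}), or their sum is at most $1$ (\emph{unit-sum}).

\subsection{Our Results}
Our main target is Theorem~4.6 of~\cite{EGG}, on general all-pay contests with regular distributions.\footnote{Statement numbers, and our remarks on the statements, refer to the arXiv version of~\cite{EGG}.} We also prove its rank-order counterpart, Theorem~3.4 of~\cite{EGG}. We use no result of~\cite{EGG}; the only results we import are the standard equilibrium formulas \eqref{eq:rank} and \eqref{eq:myerson}. We do not treat the binary threshold objective, or the extension of the all-pay theorem to irregular distributions.

\subsubsection{Contests with Rank-Order Allocation}
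It is shown in~\cite{EGG} that some optimal contest is a mixture of at most three simple contests. We show that two suffice (Theorem~\ref{thm:rank}). The factor-$2$ guarantee for simple contests then takes one line (Corollary~\ref{cor:simple}).

\subsubsection{General All-Pay Contests}
Theorem~\ref{thm:main} gives the optimal contest for every regular distribution, under both constraints on prizes. The proof in~\cite{EGG} reshapes an optimal contest through four lemmas, one of which repeats infinitesimal transfers of allocation until they converge. It relies on the implementability theorem of Matthews~\cite{Matthews}, and it finishes by differentiating along an implicitly defined curve. We instead compare the proposed contest directly with an arbitrary one, in display~\eqref{eq:chain}, and obtain its parameters from the intermediate value theorem.

Theorem~4.6 of~\cite{EGG} cannot be proved exactly as printed, because one equation in its case~2(b) is false (Example~\ref{ex:counter}). Theorem~\ref{thm:main} corrects that equation and retains the rest of the statement, including the form of the optimal contest in every case.

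\subsection{Related Work}
The model, the form of the optimal contests and the truncated virtual ability $\psi_c$ used below come from~\cite{EGG}. So does the idea of moving to a vertex of a polytope of prize vectors. The equilibrium of rank-order contests is due to Moldovanu and Sela~\cite{MS}. Virtual values, their pointwise maximization and ironing are due to Myerson~\cite{Myerson}; Chawla, Hartline and Sivan~\cite{CHS} apply them to contests.

On the technical side, the upper threshold behaves like a budget common to all bidders. Laffont and Robert~\cite{LR} found that the optimal auction for such bidders has a reserve and pools the highest types; see also Pai and Vohra~\cite{PV}. Feng and Hartline~\cite[Theorem~2.1]{FH} state this result for distributions that are both regular and concave. Feng, Hartline and Li~\cite{FHL} analyze a single budgeted buyer under regularity alone. Our $\psi_c$ is the Lagrangian virtual value of this literature (see, e.g.,~\cite{DHH}) with multiplier $1-F(c)$, and we iron it on a top interval as is done there.

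The lower threshold behaves like a participation cost. Our condition on the reserve is the familiar cutoff condition for auctions with such costs; see Samuelson~\cite{Samuelson} and Celik and Yilankaya~\cite{CY}. What we add is the window bound, which lets these two standard arguments run together in one chain of inequalities, along with the correction and the improvement described above.

\section{Notation and Preliminaries}\label{sec:prelim}
There are $n\ge2$ players. Their abilities $\bv=(v_1,\dots,v_n)$ are drawn independently from a differentiable distribution $F$ with support $[0,1]$ and density $f$. A player with ability $v$, output $b$ and prize $x$ has utility $vx-b$. We write $\beta(v)$ for her equilibrium output. Since outputs never exceed $1$, we take $0\le B_L<B_H\le1$. We omit the variable of integration when it is clear.

For a non-decreasing function $g$ on the unit interval, let $g^{-1}(y)=\inf\{v: g(v)\ge y\}$, with $\inf\emptyset=1$. We say that $g$ \emph{crosses $y$ at $t$} if $g\le y$ on $[0,t)$ and $g\ge y$ on $(t,1]$. In particular, $g$ crosses $y$ at $g^{-1}(y)$.

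\subsection{Contests with a Rank-Order Allocation of Prizes}
The player ranked $j$ receives $w_j$, where $w_1\ge\dots\ge w_n\ge0$. Let $f_{n-1,j}$ be the density of the $j$-th highest of $n-1$ draws from $F$. The equilibrium~\cite{MS}, which is unique~\cite{CH}, is
\begin{equation}\label{eq:rank}
\beta(v)=\sum_{j=1}^{n-1}(w_j-w_{j+1})\int_0^v t f_{n-1,j}(t)\,dt .
\end{equation}
A contest is \emph{simple} if all its positive prizes are equal.

\subsection{General All-Pay Contests}
As in~\cite{EGG}, a contest is a symmetric rule that awards player $i$ a prize $x_i(\bv)\in[0,1]$, with $\sum_i x_i(\bv)\le1$ in the unit-sum model. Let $\xi(v)=\bE[x_i(\bv)\mid v_i=v]$. By Myerson's characterization~\cite{Myerson}, the rule arises in an equilibrium if and only if $\xi$ is non-decreasing, and then
\begin{equation}\label{eq:myerson}
\beta(v)=v\xi(v)-\int_0^v\xi .
\end{equation}
This function is non-decreasing, as it equals $\int_0^v(\xi(v)-\xi(t))\,dt$.

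\begin{definition}[Regular Distributions]
For $0<v<c\le1$, let
\[
\psi_c(v)=v-\frac{F(c)-F(v)}{f(v)},\qquad \psi_c(c)=c,\qquad \psi=\psi_1 .
\]
The distribution $F$ is \emph{regular} if $\psi$ is finite and non-decreasing on $(0,1)$.
\end{definition}
For regular $F$, the density is automatically continuous on $(0,1)$, and $\psi$ is continuous on $(0,1]$ (Appendix~\ref{app:cont}).

\subsection{Objective Function}
\begin{definition}[Linear Threshold Objective]
The designer maximizes
\[
U(\beta)=\int_0^1\bigl(\min(B_H,\beta)-B_L\bigr)^+f .
\]
\end{definition}
The two normalizations used in~\cite{EGG} are $nU$ and $B_L+U$. For $0\le\ell\le c\le1$, define the value of the window $[\ell,c]$ by
\[
W(\beta;\ell,c)=\int_\ell^c(\beta-B_L)f+(B_H-B_L)(1-F(c)).
\]

\begin{lemma}\label{lem:window}
If $\beta$ crosses $B_L$ at $\ell$, then $U(\beta)\le W(\beta;\ell,c)$ for all $c\ge\ell$. If $\beta$ crosses $B_H$ at $c$, then $U(\beta)\ge W(\beta;\ell,c)$ for all $\ell\le c$.
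\end{lemma}

\section{Rank-Order Allocation of Prizes}\label{sec:rank}
For unit-range, put $\alpha_j=w_j-w_{j+1}$ and $\beta_j(v)=\int_0^v tf_{n-1,j}(t)\,dt$. For unit-sum, multiply this $\alpha_j$ by $j$ and divide this $\beta_j$ by $j$. In both models, \eqref{eq:rank} becomes $\beta=\sum_{j<n}\alpha_j\beta_j$, and the attainable vectors are those with $\balpha\ge0$ and $\sum_j\alpha_j\le1$. Each $\beta_j$ is the output function of a simple contest; it is continuous, strictly increasing and zero at $0$. Raising $\beta$ cannot lower $U$, so we take $\sum_j\alpha_j=1$. Regularity is not needed in this section.

\subsection{Linear Threshold Objective}
\begin{theorem}\label{thm:rank}
Some optimal $\balpha$ has at most two positive entries. Moreover, let $\balpha$ be any optimal vector, with output function $\beta$, and let $V_L=\beta^{-1}(B_L)$ and $V_H=\beta^{-1}(B_H)$. Then
\[
\int_{V_L}^{V_H}\beta_jf=\int_{V_L}^{V_H}\beta f\qquad\text{whenever }\alpha_j>0 .
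\]
\end{theorem}
The argument in~\cite{EGG} holds both $\beta(V_L)$ and $\beta(V_H)$ fixed. By Lemma~\ref{lem:window}, only the second has to be fixed, and this saves one entry. The number two cannot be lowered: see~\cite[Example~3.1]{EGG}.

\subsubsection{Simple vs.\ Optimal}
\begin{corollary}\label{cor:simple}
The best simple contest achieves at least half of the optimal value of $U$, and hence of $B_L+U$.
\end{corollary}

\section{General All-Pay Contests}\label{sec:opt}
We begin with two standard estimates. The first is Myerson's identity restricted to a window. The second says that the best use of one prize is to give it to the player of highest weight.

\begin{lemma}\label{lem:virtual}
Let $F$ be regular and $0<c\le1$.
\begin{enumerate}
\item[(i)] For every contest and every $\ell\in[0,c]$, we have $\int_\ell^c\beta f\le\int_\ell^c\xi\psi_cf$, with equality if $\xi=0$ on $[0,\ell)$. In particular,
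\begin{equation}\label{eq:price}
\int_\ell^c\psi_cf=\ell\,(F(c)-F(\ell)).
\end{equation}
\item[(ii)] The function $\psi_c$ is non-decreasing on $(0,c]$ and negative near $0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:budget}
Let $w\ge0$ be bounded and non-decreasing. Every unit-sum contest satisfies $\int_0^1\xi wf\le\int_0^1F^{n-1}wf$. Equality holds if the whole prize goes to players maximizing $w(v_i)$ whenever that maximum is positive.
\end{lemma}

\subsection{Linear Threshold Objective}
For $0<V_L\le V_H\le1$, let $\mathcal{C}(V_L,V_H)$ be the following unit-sum contest, with \emph{reserve} $V_L$ and \emph{saturation level} $V_H$. If the highest ability is below $V_L$, there is no prize. If it lies in $[V_L,V_H)$, the players of highest ability share the prize equally. Otherwise, all players of ability at least $V_H$ share it equally.

The last event has probability $1-F(V_H)^n$. So, with $\eta(x)=(1+x+\dots+x^{n-1})/n$, symmetry gives
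\[
\xi(v)=\begin{cases}
0,& v<V_L,\\
F(v)^{n-1},& V_L\le v<V_H,\\
\eta(F(V_H)),& v\ge V_H .
\end{cases}
\]
This is non-decreasing because $\eta(x)\ge x^{n-1}$ on $[0,1]$. By \eqref{eq:myerson}, the largest output, produced by all abilities in $[V_H,1]$, is
\[
T(V_L,V_H)=V_H\,\eta(F(V_H))-\int_{V_L}^{V_H}F^{n-1}.
\]

It remains to choose the upper end of the window. Put $C(1)=1$, and for $0<h<1$ define $C(h)\in(h,1)$ by
\begin{equation}\label{eq:C}
F(C(h))=F(h)+\theta\,(1-F(h)),\qquad\text{where }\theta=\frac{hf(h)}{hf(h)+1-F(h)} .
\end{equation}
The function $C$ is continuous on $(0,1]$. For $c=C(h)$ and $h<1$, substitution gives $\psi_c(h)=\theta h>0$. With \eqref{eq:price}, this yields the property for which $C$ was chosen:
\begin{equation}\label{eq:balance}
\int_h^{c}\psi_{c}f=\psi_{c}(h)\,(1-F(h)).
\end{equation}
For $h=1$, both sides vanish.

\begin{theorem}\label{thm:main}
Let $F$ be regular.
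\begin{enumerate}
\item For unit-range, it is optimal to give a prize of $1$ to each player of ability at least
\[
V=\max\bigl(B_L,\min(B_H,\psi^{-1}(B_L))\bigr),
\]
and nothing to the others.
\item For unit-sum, let $r$ be the least solution in $(0,1]$ of $F(r)^{n-1}\psi(r)=B_L$.
\begin{enumerate}
\item If $T(r,1)\le B_H$, then $\mathcal{C}(r,1)$ is optimal.
\item If $T(r,1)>B_H$, then there exist $0<V_L\le V_H<1$ such that $T(V_L,V_H)=B_H$ and
\begin{equation}\label{eq:reserve}
F(V_L)^{n-1}\,\psi_{C(V_H)}(V_L)\le B_L,\qquad\text{with equality if }V_L<V_H .
\end{equation}
For every such pair, $\mathcal{C}(V_L,V_H)$ is optimal.
\end{enumerate}
\end{enumerate}
\end{theorem}
The proof, in Appendix~\ref{app:main}, also shows how to compute the parameters by bisection.

We now compare this statement with Theorem~4.6 of~\cite{EGG}. That theorem clamps the parameters using $\Vlow$, $\Vmid$ and $\Vup$, defined by
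\[
\Vlow F(\Vlow)^{n-1}=B_L,\qquad T(\Vmid,1)=B_H,\qquad T(\Vup,\Vup)=B_H .
\]
Part~1 is the same in both theorems. So is part~2(a), where the clamps are inactive: $\psi(r)\le r$ gives $r\ge\Vlow$, and $T(r,1)\le B_H$ says that $r\le\Vmid$. In part~2(b), the allocation rule and the equation $T(V_L,V_H)=B_H$ are the same, and our case $V_L=V_H$ is the clamp at $\Vup$.

The one difference is that~\cite{EGG} has $\psi_{V_H}$ in place of $\psi_{C(V_H)}$ in \eqref{eq:reserve}. The derivation there differentiates $\int_{V_L}^{V_H}\beta f$ using $\beta(V_H)=B_H$ as the boundary value. But $\beta$ jumps at $V_H$, and the boundary value should be the left limit. The next example shows that this changes the answer.

\begin{example}\label{ex:counter}
Take unit-sum prizes, $n=2$, $F(v)=v$, $B_L=1/8$ and $B_H=1/2$. Then $T(V_L,V_H)=(V_H+V_L^2)/2$, so $\Vmid=0$ and $\Vup=(\sqrt5-1)/2$. A reserve $t$ is paired with the saturation level $1-t^2$, and between the two the output is $(v^2+t^2)/2$. For $t\in[1/2,3/5]$, the value of $U$ for $\mathcal{C}(t,1-t^2)$ is therefore
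\[
u(t)=\int_t^{1-t^2}\Bigl(\frac{v^2+t^2}{2}-\frac18\Bigr)dv+\frac38t^2
=\frac1{24}+\frac t8+\frac{t^2}2-\frac{2t^3}3-\frac{t^6}6 .
\]
The equation in case~2(b) of~\cite{EGG} reads $t(2t-1+t^2)=1/8$. Its only positive root is $t=1/2$, where no clamp is active. However,
\[
u(1/2)=55/384<0.1433<0.1448<u(3/5).
\]
Case~2(a) of~\cite{EGG} gives the reserve $0$ and the still smaller value $1/12$. In contrast, \eqref{eq:reserve} reads $t(2t-1+t^4)=1/8$, which is exactly $u'(t)=0$. The optimal reserve is $t\approx0.562$, with value $\approx0.146$.
\end{example}

\section{Conclusion}
Fixing a window of abilities makes the linear threshold objective linear, and both characterizations then follow from standard arguments. For all-pay contests, the right window ends strictly inside the pool of saturated players, and this accounts for the corrected equation. Lemma~\ref{lem:window} does not use regularity, so it may also lead to a short treatment of irregular distributions.

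\appendix
\section{Appendix for Section~\ref{sec:prelim}}
\subsection{Continuity for Regular Distributions}\label{app:cont}
Since $\psi$ is monotone, $f(v)=(1-F(v))/(v-\psi(v))$ has one-sided limits, possibly infinite, at every point of $(0,1)$. By the mean value theorem, a one-sided limit of a derivative equals its value. So $f$ and $\psi$ are continuous on $(0,1)$. Next, $\psi f$ is the derivative of $-v(1-F(v))$, so the mean of $\psi$ over $[\ell,1]$ under $F$ is $\ell$. Hence $\psi(1^-)\ge\ell$ for every $\ell<1$. As $\psi(v)\le v$, we get $\psi(1^-)=1=\psi(1)$.

\subsection{Proof of Lemma~\ref{lem:window}}
Let $g=(\min(B_H,\beta)-B_L)^+$. If $\beta$ crosses $B_L$ at $\ell$, then $g=0$ below $\ell$, and above $\ell$ both $g\le\beta-B_L$ and $g\le B_H-B_L$. If $\beta$ crosses $B_H$ at $c$, then $g=B_H-B_L$ above $c$, and below $c$ both $g\ge0$ and $g\ge\beta-B_L$. Integrating gives the two claims.\qed

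\section{Appendix for Section~\ref{sec:rank}}
\subsection{Proof of Theorem~\ref{thm:rank}}
The objective is continuous on the simplex, so a maximizer exists. Choose a maximizer $\balpha$ with the fewest positive entries, and suppose that it has at least three. Then there is a vector $\bm d\ne0$, supported on these entries, with
\[
\sum_jd_j=0\qquad\text{and}\qquad\sum_jd_j\beta_j(V_H)=0 .
\]
Let $\beta^s$ be the output function of $\balpha+s\bm d$. As long as this vector is non-negative, $\beta^s$ is increasing and agrees with $\beta$ at $V_H$, so it crosses $B_H$ at $V_H$. By Lemma~\ref{lem:window},
\[
U(\beta^s)\ge W(\beta^s;V_L,V_H),\qquad\text{with equality at }s=0 .
\]
The right side is affine in $s$. Move $s$ in a direction in which it does not decrease, until an entry of $\balpha+s\bm d$ vanishes. This gives a maximizer with fewer positive entries, a contradiction.

For the second claim, let $\balpha$ be any maximizer with $\alpha_i,\alpha_j>0$. The function $b\mapsto(\min(B_H,b)-B_L)^+$ is Lipschitz, and the strictly increasing $\beta$ meets each of its two kinks at most once. By dominated convergence, the derivative of $U(\beta+s(\beta_i-\beta_j))$ at $s=0$ is $\int_{V_L}^{V_H}(\beta_i-\beta_j)f$. Small $s$ of either sign is feasible, so this derivative is zero. Averaging over $i$ with weights $\alpha_i$ gives the claim.\qed

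\subsection{Proof of Corollary~\ref{cor:simple}}
If the optimal $\beta$ is a mixture of $\beta_i$ and $\beta_j$, then $\beta\le\max(\beta_i,\beta_j)$, so $U(\beta)\le U(\beta_i)+U(\beta_j)$.\qed

\section{Appendix for Section~\ref{sec:opt}}
\subsection{Proof of Lemma~\ref{lem:virtual}}
(i) For $v\ge\ell$, equation \eqref{eq:myerson} gives $\beta(v)\le v\xi(v)-\int_\ell^v\xi$, with equality if $\xi=0$ below $\ell$. Integrate against $f$ over $[\ell,c]$ and exchange the order of integration. Taking $\xi=\mathbf 1_{[\ell,1]}$ gives \eqref{eq:price}.

(ii) For $c<1$, write
\[
\psi_c(v)=s(v)\,v+(1-s(v))\,\psi(v),\qquad s(v)=\frac{1-F(c)}{1-F(v)}\in[0,1].
\]
Both $v$ and $\psi(v)$ are non-decreasing, and so is the weight $s(v)$ on the larger of the two. Hence $\psi_c$ is non-decreasing; for $c=1$ this is regularity itself. By \eqref{eq:price}, $\int_0^\ell\psi_cf=-\ell(F(c)-F(\ell))<0$ for $0<\ell<c$, so $\psi_c$ is negative near $0$.\qed

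\subsection{Proof of Lemma~\ref{lem:budget}}
We have $\sum_ix_i(\bv)w(v_i)\le w(\max_iv_i)$, with equality under the stated condition. Take expectations and divide by $n$, noting that $\max_iv_i$ has density $nF^{n-1}f$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Throughout, $\xi$ and $\beta$ belong to an arbitrary competing contest, and $\ell=\beta^{-1}(B_L)$. Lemma~\ref{lem:window} with $c=\ell$ gives
\begin{equation}\label{eq:trivial}
U(\beta)\le(B_H-B_L)(1-F(\ell)).
\end{equation}

\paragraph{Unit-Range.}
Let $p=\psi^{-1}(B_L)$. By continuity, $B_L=\psi(p)\le p$, so $V=\min(B_H,p)$. The proposed contest induces the output $V$ from all abilities above $V$, so its value is $(V-B_L)(1-F(V))$.

Choose $c\in[V,1]$ with $\psi_c(V)=B_L$, as follows. If $V=p$, take $c=1$. Otherwise $V=B_H$, and such a $c$ exists because $\psi_V(V)=B_H>B_L>\psi_1(V)$. Since $0\le\xi\le1$, we have $\xi\psi_c-B_L\le(\psi_c-B_L)^+$. Using Lemmas~\ref{lem:window} and~\ref{lem:virtual} if $\ell\le c$, and \eqref{eq:trivial} if $\ell>c$, we obtain
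\begin{align*}
U(\beta)&\le\int_0^c(\psi_c-B_L)^+f+(B_H-B_L)(1-F(c))\\
&=(V-B_L)(F(c)-F(V))+(B_H-B_L)(1-F(c)).
\end{align*}
The second line uses \eqref{eq:price} and the fact that $\psi_c$ crosses $B_L$ at $V$. Since $c=1$ or $V=B_H$, this equals $(V-B_L)(1-F(V))$.

\paragraph{Unit-Sum: Optimality.}
Let $(V_L,V_H)$ be $(r,1)$ in case~(a), or any pair as described in case~(b). Condition \eqref{eq:reserve} holds in both cases. Let $\xi^*$ and $\beta^*$ belong to $\mathcal{C}(V_L,V_H)$, and set
\[
c=C(V_H),\qquad \phi(v)=\psi_c(\min(v,V_H)),\qquad K=B_H(1-F(c)).
\]
The function $\phi$ is non-decreasing by Lemma~\ref{lem:virtual}. Also, $\phi(V_H)>0$, and so $\phi(V_L)\ge0$ by \eqref{eq:reserve}. We have $\beta^*\le B_H$ everywhere, and $\beta^*=B_H$ on $[V_H,1]$ if $V_H<1$. Hence $\beta^*$ crosses $B_H$ at $c$.

If $\ell>V_H$, then \eqref{eq:trivial} gives $U(\beta)\le(B_H-B_L)(1-F(V_H))\le U(\beta^*)$. So let $\ell\le V_H$. We claim that
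\begin{equation}\label{eq:chain}
\begin{aligned}
U(\beta)\le W(\beta;\ell,c)
&\overset{(\mathrm a)}{\le}K+\int_\ell^1(\xi\phi-B_L)f\\
&\overset{(\mathrm b)}{\le}K+\int_\ell^1(F^{n-1}\phi^+-B_L)f\\
&\overset{(\mathrm c)}{\le}K+\int_{V_L}^1(F^{n-1}\phi^+-B_L)f
\overset{(\mathrm d)}{=}W(\beta^*;V_L,c)\le U(\beta^*).
\end{aligned}
\end{equation}
The two outer inequalities are Lemma~\ref{lem:window}. We check the other steps in turn.
\begin{itemize}
\item[(a)] By definition, $W(\beta;\ell,c)=K+\int_\ell^c\beta f-B_L(1-F(\ell))$. By Lemma~\ref{lem:virtual}(i), it suffices to show that $\int_\ell^1\xi\delta f\le0$, where $\delta=\psi_c\mathbf 1_{(0,c]}-\phi$. The function $\delta$ is zero below $V_H$, non-negative on $[V_H,c]$ and negative above $c$. By \eqref{eq:balance}, $\int_\ell^1\delta f=0$. Since $\xi$ is non-decreasing,
\[
\int_\ell^1\xi\delta f=\int_\ell^1(\xi-\xi(c))\,\delta f\le0 .
\]
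\item[(b)] Use $\phi\le\phi^+$, and apply Lemma~\ref{lem:budget} with $w=\phi^+\mathbf 1_{[\ell,1]}$.
\item[(c)] The function $F^{n-1}\phi^+-B_L$ is non-decreasing. By \eqref{eq:reserve}, it is non-positive below $V_L$ and non-negative on $(V_L,V_H)$. So $V_L$ is the best lower limit of integration in $[0,V_H]$.
\item[(d)] Repeat steps (a) and (b) with $\xi^*$, $\beta^*$ and $V_L$ in place of $\xi$, $\beta$ and $\ell$. Step (a) is an equality because $\xi^*$ is zero below $V_L$ and constant on $[V_H,1]$. Step (b) is an equality because $\phi\ge0$ on $[V_L,1]$ and $\phi$ is constant on $[V_H,1]$, so the whole prize goes to maximizers of $w$ whenever the maximum is positive.
\end{itemize}

\paragraph{Unit-Sum: Existence.}
The function $F^{n-1}\psi-B_L$ is continuous on $(0,1]$, negative near $0$ and positive at $1$, so $r$ exists. Suppose that $T(r,1)>B_H$. Then $B_H<1$, so $T(t,t)=t\eta(F(t))$ equals $B_H$ at a unique $\Vup\in(0,1)$.

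The function $T(t,h)$ is continuous, and it increases strictly in $t$ and in $h$; its derivative in $h$ is $\eta(F(h))-F(h)^{n-1}+h\eta'(F(h))f(h)>0$. For $t\in(0,\Vup]$, let $h(t)$ be the largest $h\in[\Vup,1]$ with $T(t,h)\le B_H$. Then $h$ is continuous and $h(\Vup)=\Vup$. Consider the continuous function
\[
D(t)=F(t)^{n-1}\,\psi_{C(h(t))}(t)-B_L .
\]
It is negative for small $t$, because $\psi_{C(h(t))}(t)\le\psi_{\Vup}(t)<0$ there.

If $D(\Vup)\le0$, take $V_L=V_H=\Vup$. Otherwise $D$ changes sign; let $V_L$ be a zero of $D$, which bisection finds, and let $V_H=h(V_L)$. If we had $V_H=1$, then $V_L$ would solve the equation defining $r$. This would give $B_H\ge T(V_L,1)\ge T(r,1)$, a contradiction. So $V_H<1$, and hence $T(V_L,V_H)=B_H$. In both cases the pair satisfies \eqref{eq:reserve}.\qed

\end{document}
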